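\documentclass[11pt, fleqn]{amsart}
\usepackage{amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{compl}{Complement to Lemma 2.1}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IB}{\mathbb B}
\newcommand{\IS}{\mathbb S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fr}{\operatorname{Fr}}
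\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[Bounded uniform homeomorphisms]{Groups of bounded uniform homeomorphisms of universal covers of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05; 58D05, 57N37, 57N20, 20F69}
\keywords{Group of uniform homeomorphisms, Aspherical manifold, Asymptotic dimension, Bounded Borel conjecture}

\begin{abstract}
Let $M$ be the universal cover of a closed aspherical manifold of dimension at least five whose fundamental group has finite asymptotic dimension. We prove a deformation theorem of Edwards--Kirby type for homeomorphisms of $M$ whose displacement is bounded but arbitrarily large. It follows that the group of bounded uniform homeomorphisms of $M$ is weakly contractible, and that the simplicial group of all bounded homeomorphisms is contractible. This is a parametrized form of the bounded Borel conjecture, valid in all degrees. For symmetric spaces of noncompact type, of any dimension, the former group is contractible. We also prove Yagasaki's conjecture $\HH^u(\IR^n)_b\approx\ell_\infty$ for $n=2$, and show that for each $n$ it holds if and only if the homeomorphism group of the $n$-ball relative to the boundary is an ANR.
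\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global homotopy type of groups of uniform homeomorphisms of contractible covering spaces.

Suppose $(M,d)$ is a metric space. For a map $f$ from a subset of $M$ to $M$ we write $\|f\|=\sup_x d(f(x),x)$, and we call $f$ bounded if $\|f\|<\infty$. A homeomorphism is uniform if it and its inverse are uniformly continuous. Let $\HH^u(M)$ be the group of uniform homeomorphisms of $M$ with the topology of uniform convergence, and let $\HH^u(M)_b$ be its open subgroup of bounded elements.

In \cite{Ya1} T.~Yagasaki extended the local deformation theorem of R.\,D.~Edwards and R.\,C.~Kirby \cite{EK} to covering spaces of compact manifolds, and so proved that $\HH^u(M)$ is locally contractible for these spaces. By rescaling he deduced that $\HH^u(\IR^n)_b$ is contractible. In \cite{Ya2} he extended the global result to ends which are Euclidean cones. These global results rest on similarity transformations, and they do not apply even to hyperbolic space.

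Without uniform continuity one has the simplicial group ${\rm TOP}^b(M)$, whose $k$-simplices are the bounded homeomorphisms of $\Delta^k\times M$ over $\Delta^k$. For $\IR^n$ it is contractible by Alexander's trick (J.\,M.~Kister \cite{Ki}). C.\,B.~Hughes, L.\,R.~Taylor and E.\,B.~Williams \cite{HTW} studied bounded homeomorphisms over Hadamard manifolds, where geodesic contractions are available. Alexander's isotopy, however, is not continuous in the uniform topology \cite{Ya2}, and a general universal cover carries no such contraction. What is known in general is the bounded Borel conjecture for groups of finite asymptotic dimension, or of finite decomposition complexity: a bounded homotopy equivalence of the universal cover is at bounded distance from a homeomorphism \cite{Ba, CFY, GTY}. This is an existence theorem. The methods behind it, surgery and algebraic $K$-theory, describe families of homeomorphisms only in the concordance stable range (cf.\ \cite{WW}).

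Our main theorem is the corresponding uniqueness statement, in all degrees. A universal cover is given any proper metric which induces its topology and is invariant under the covering transformations. Any two such metrics are uniformly and coarsely equivalent, so the choice does not matter.

\begin{theorem}\label{thm_main}
Suppose $N$ is a closed aspherical topological $n$-manifold, $n\ge5$, and $\pi_1(N)$ has finite asymptotic dimension. Let $M$ be the universal cover of $N$. Then $\HH^u(M)_b$ is weakly contractible and ${\rm TOP}^b(M)$ is contractible.
\end{theorem}

This is an immediate consequence of the following deformation theorem, in which no smallness is assumed. A family $h=(h_t)$ of homeomorphisms is understood to be continuous in the compact-open topology, and it is called uniform if it is a continuous map into $\HH^u(M)$. We put $\|h\|=\sup_t\|h_t\|$, and $\supp h$ is the closure of the set of points moved by some $h_t$.

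\begin{theorem}\label{thm_deformation}
Let $M$ be as in Theorem~\ref{thm_main}. For any $k\ge0$ and $c>0$ there is $R>0$ with the following property. Every family $(h_t)_{t\in\IS^k}$ of homeomorphisms of $M$ with $\|h\|\le c$ extends to a family $H=(H_{t,s})_{(t,s)\in\IS^k\times[0,1]}$ such that
\begin{itemize}
\item[(1)] $H_{t,0}=h_t$ and $H_{t,1}=\id$,
\item[(2)] $\|H\|\le R$ and $\supp H$ lies in the $R$-neighborhood of $\supp h$,
\item[(3)] if $h$ is uniform, then so is $H$.
\end{itemize}
\end{theorem}

A uniform homeomorphism of a geodesic space is a quasi-isometry. Hence Theorem~\ref{thm_main} also describes the whole group $\HH^u(M)$.

\begin{corollary}
Let $M$ and $N$ be as in Theorem~\ref{thm_main}. Then every component of $\HH^u(M)$ is weakly contractible, and $\pi_0\HH^u(M)$ embeds in the quasi-isometry group of $\pi_1(N)$.
\end{corollary}

\begin{example}
(1) Hyperbolic groups, cocompact lattices in connected Lie groups and subgroups of finitely generated Coxeter groups have finite asymptotic dimension (see \cite{BD}). So in dimensions $\ge5$ the theorems cover all closed negatively curved manifolds and all closed aspherical locally symmetric manifolds. They also cover the manifolds of M.\,W.~Davis \cite{Da}, for which $M$ is not homeomorphic to $\IR^n$.

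(2) The analogous statement for $N$ itself is false. A torus of high dimension has infinitely many isotopy classes of homeomorphisms homotopic to the identity \cite{Ha}.
\end{example}

The proof of Theorem~\ref{thm_deformation} applies surgery theory only to single maps, and this is why no stable range appears. By enlarging the metric away from a closed set we turn the bounded Borel theorem into a relative statement, which allows us to cut off one bounded homeomorphism along any compact set. Then an induction begins. If spheres of dimension $<k$ can be contracted, then $k$-dimensional families can be cut off. If they can be cut off, then finite asymptotic dimension splits them into compactly supported pieces, and these can be contracted. The last step is Alexander's trick when $M\approx\IR^n$. In general it is an adaptation of an argument of S.~Galatius and O.~Randal-Williams \cite{GRW}.

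Next we consider homogeneous spaces. Here a direct argument gives an actual contraction, in every dimension.

\begin{theorem}\label{thm_homogeneous}
Suppose $Q$ is a connected Lie group with an automorphism $\alpha$ such that $\alpha^j\to1$ $(j\to\infty)$ uniformly on compact sets. Let $G$ be any semidirect product $Q\rtimes\IR^l$ with a left invariant Riemannian metric. Then $\HH^u(G)_b$ is contractible. In particular, $\HH^u(M)_b$ is contractible for every symmetric space $M$ of noncompact type.
\end{theorem}

Finally we turn to the topological type. In \cite{MSYY} it is shown that $\HH^u(\IR)_b\approx\ell_\infty$, and \cite[Conjecture 1.1]{Ya1} asserts the same for every $\IR^n$. Let $\HH_\partial(\IB^n)$ be the group of homeomorphisms of the closed unit ball which fix the boundary pointwise. The classical Homeomorphism Group Problem asks whether it is an ANR. For $n=2$ it is, by a theorem of W.\,K.~Mason \cite{Ma}.

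\begin{theorem}\label{thm_type}
Let $G$ be as in Theorem~\ref{thm_homogeneous}, of dimension $n\ge1$; for instance $G=\IR^n$ or $\mathbb H^n$. Then $\HH^u(G)_b\approx\ell_\infty$ if and only if $\HH_\partial(\IB^n)$ is an ANR. In particular, $\HH^u(\IR^2)_b\approx\HH^u(\mathbb H^2)_b\approx\ell_\infty$.
\end{theorem}

\begin{remark}
We do not decide Yagasaki's conjecture for $n\ge3$. Nor do we know whether the group $\HH^u(M)_b$ in Theorem~\ref{thm_main} is always contractible.
\end{remark}

Section 2 collects the local deformation and rigidity theorems which we need. Section 3 deals with compactly supported homeomorphisms. Theorem~\ref{thm_deformation} is proved in Section 4, and Theorems~\ref{thm_homogeneous} and \ref{thm_type} in Section 5.

\section{Preliminaries}

\subsection{Conventions} \mbox{}

Maps are continuous. For $A\subset M$ we put $C_r(A)=\{x\mid d(x,A)\le r\}$ and $B(x,r)=C_r(\{x\})$. A collection of sets is $r$-discrete if distinct members are at distance $\ge r$. A map $f:M\to M$ is a homeomorphism over $U$ if $f:f^{-1}(U)\to U$ is a homeomorphism. We write $\IB=\IB^n$.

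Families of homeomorphisms or embeddings are parametrized by compact polyhedra $T$, and they are composed and inverted pointwise in $t\in T$. A family $h$ is uniform exactly when $\hat h(t,x)=(t,h_t(x))$ and its inverse are uniformly continuous. A collection of families over $T$ is equi-uniform if the maps $\hat h^{\pm1}$ have a common modulus of uniform continuity. A contraction of $h$ is a family $H$ as in Theorem~\ref{thm_deformation}\,(1).

A metric space has asymptotic dimension $\le\nu$ if for each $r$ it is covered by $\nu+1$ collections, each of which is $r$-discrete and consists of sets of uniformly bounded diameter. Equivalently, for each $r$ it has a uniformly bounded cover such that each $r$-ball meets at most $\nu+1$ members \cite{BD}. It has bounded geometry if for each $r$ the $r$-balls can be covered by a bounded number of $1$-balls. It is uniformly contractible if for each $r$ there is $r'$ such that every $B(x,r)$ contracts in $B(x,r')$.

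We consider $n$-manifolds without boundary which satisfy the following condition.
\begin{itemize}
\item[(L)] The metric is proper and geodesic, and there are $r_0\in(0,1]$ and $\kappa\ge1$ such that each $B(x,r_0)$ has a $\kappa$-bi-Lipschitz embedding $\theta_x$ into $\IR^n$ with $\theta_x(x)=0$.
\end{itemize}
By invariance of domain, $\theta_x(B(x,r))\supset(r/\kappa)\IB$ for $r\le r_0$. Homogeneous Riemannian manifolds satisfy (L). A closed manifold of dimension $\ge5$ has a Lipschitz structure \cite{Su}, and hence a geodesic metric which is locally bi-Lipschitz to $\IR^n$ \cite{LV}. The lift of this metric to the universal cover satisfies (L).

\subsection{Local deformation with uniform constants} \mbox{}

We use the following case of the Edwards--Kirby theorem.

\begin{theorem}[{\cite[Theorem 5.1]{EK}}]\label{thm_EK}
Suppose $C\subset K\subset U$ are concentric closed balls of distinct radii in $\IR^n$, and $D$, $E$ are closed sets with $D\subset\Int E$. Consider the space of embeddings $f:U\to\IR^n$ with $f=\id$ on $U\cap E$. On a neighborhood of the inclusion $i_U$ in this space there is a homotopy $\phi_t$, with values in the embeddings of $U$, such that
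\[
\phi_0(f)=f,\quad \phi_1(f)=\id\text{ on }C,\quad \phi_t(f)=f\text{ on }(U-K)\cup(U\cap D),\quad \phi_t(i_U)=i_U.
\]
\end{theorem}

Here $\phi_t(f)$ and $f$ have the same image, since they agree near $\partial U$. The next lemma is a form of \cite[Theorem 1.1]{Ya1}, and is proved by the same method. We include the proof because we need $\delta$ to be independent of $X$, and we need embeddings which are not uniform.

\begin{lemma}\label{lem_local}
Suppose $M$ satisfies {\rm(L)}. For each $\e>0$ there is $\delta=\delta(\e)\in(0,\e)$ such that to each $X\subset M$ and each embedding $e:C_\e(X)\to M$ with $\|e\|<\delta$ one can assign homeomorphisms $\Phi_s(e)$ $(s\in[0,1])$ of $M$ with the following properties.
\begin{itemize}
\item[(1)] $\Phi_0(e)=\id$, \ $\Phi_1(e)=e$ on $X$, \ and $\|\Phi_s(e)\|\le\e$.
\item[(2)] $\supp\Phi_s(e)\subset C_\e(X)\cap C_\e(\supp e)$.
\item[(3)] $\Phi_s(e)$ is continuous in $(e,s)$ for the compact-open topologies. On uniform embeddings it takes values in $\HH^u(M)$ and is continuous for the uniform topologies. It takes equi-uniform collections of families to equi-uniform collections, also when $X$ varies in the collection.
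\end{itemize}
\end{lemma}

\begin{proof}
For a small $\rho>0$ take a maximal $\rho$-discrete set $\{x_i\}$, and put $\psi_i=\rho^{-1}\theta_{x_i}$ and $U_i=\psi_i^{-1}(4\kappa\IB)$. Then
\[
B(x_i,2\rho)\subset\psi_i^{-1}(2\kappa\IB)\subset U_i\subset B(x_i,4\kappa^2\rho).
\]
A volume count in the charts shows that the indices can be colored by $1,\dots,m$, with $m=m(n,\kappa)$, so that the $U_i$ of each color are $\rho$-discrete. Fix $\rho=\min\{r_0,\e\}/(10\kappa^2m)$. We retain only the indices with $d(x_i,X)\le2\rho$. Let $P(p,q)$ be the union of the balls $B(x_i,(2-q/m)\rho)$ for the retained $i$ of color $\le p$.

We construct a deformation $e_s$ $(0\le s\le m)$ of $e_0=e$ with $e_p=\id$ on $P(p,p)$. Suppose $e_{p-1}$ is given and $i$ has color $p$. Fix a cubical grid in $\IR^n$ whose cubes have diameter $1/(2m\kappa)$. Let $D$ be the union of the closed cubes which meet $\psi_i(U_i\cap P(p-1,p))$, and let $E$ be the union of those which meet $D$. Then $\psi_ie_{p-1}\psi_i^{-1}=\id$ on $E\cap4\kappa\IB$. Apply Theorem~\ref{thm_EK} with $(C,K,U)=(2\kappa\IB,3\kappa\IB,4\kappa\IB)$ in all the charts of color $p$ at once. This defines $e_s$ for $s\in[p-1,p]$.

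Only finitely many pairs $(D,E)$ can occur, and we fix one homotopy $\phi$ for each of them. Each $\phi$ is continuous and fixes the inclusion. So there is $\delta<\rho$, independent of $X$, such that all $m$ stages are defined when $\|e\|<\delta$, and take place in fixed closed balls about $i_U$ inside the domains of the $\phi$'s.

Put $\Phi_s(e)=e_{ms}^{-1}e$, extended by the identity. Since $e(X)\subset C_\rho(X)\subset P(m,m)$, we have $\Phi_1(e)=e$ on $X$. Stage $p$ does nothing in $U_i$ if $e_{p-1}=\id$ on $U_i$. Hence each stage moves points, and enlarges the support, by at most $8\kappa^2\rho$. This gives (1) and (2).

Continuity for the compact-open topologies is clear. By the Arzel\`a--Ascoli theorem an equi-uniform collection of embeddings, read in the charts, lies in a compact set $\mathcal K$ of embeddings. The map $(f,t)\mapsto\phi_t(f)^{-1}f$ sends $\mathcal K\times[0,1]$ to a compact, hence equi-uniform, set of homeomorphisms of $4\kappa\IB$. It is also continuous at the points of $\mathcal K\times[0,1]$ with a common modulus. As there are finitely many $\phi$, and the $U_i$ of one color are $\rho$-discrete, the rest of (3) follows stage by stage.
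\end{proof}

\begin{compl}
Take $X=M$. Every $h\in\HH^u(M)$ with $\|h\|<\delta$ is a product $\Psi_m(h)\cdots\Psi_1(h)$, where $\Psi_p(h)=e_p^{-1}e_{p-1}\in\HH^u(M)$ depends continuously on $h$ and is supported in the union of the $U_i$ of color $p$.
\end{compl}

\subsection{Bounded rigidity} \mbox{}

A proper map $f:M'\to M$ is a bounded homotopy equivalence over $(M,d)$ if there are a map $f':M\to M'$ and homotopies $ff'\simeq\id$, $f'f\simeq\id$ such that the tracks of the first, and the images under $f$ of the tracks of the second, have uniformly bounded diameter.

\begin{theorem}[\cite{GTY}; cf.\ \cite{Ba, CFY}]\label{thm_GTY}
Suppose $M$ is a topological $n$-manifold without boundary, $n\ge5$, with a proper metric $d$ which is uniformly contractible and has bounded geometry and finite asymptotic dimension. If $M'$ is an $n$-manifold without boundary and $f:M'\to M$ is a bounded homotopy equivalence over $(M,d)$, then there is a homeomorphism $g:M'\to M$ with $\sup_xd(f(x),g(x))<\infty$.
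\end{theorem}

This is the Bounded Rigidity Theorem of \cite{GTY} for coarse metric manifolds, applied to $f'$ after $M'$ is given the coarse structure pulled back by $f$. It is proved there under the weaker hypothesis of finite decomposition complexity. No group action is assumed, which is essential for us.

\section{Deformation of compactly supported homeomorphisms}

In this section we prove the following substitute for Alexander's trick. A reader interested only in the case $M\approx\IR^n$ may skip the proof.

\begin{proposition}\label{prop_compact}
Suppose $M$ is a contractible $n$-manifold without boundary, $n\ge5$. For each $k\ge0$ and each compact $K\subset M$ there is a compact $K'\supset K$ such that every family over $\IS^k$ supported in $K$ has a contraction supported in $K'$.
\end{proposition}

For the interior of a compact contractible manifold this is due to Galatius and Randal-Williams \cite{GRW} for $n\ge6$, and to M.~Krannich and A.~Kupers \cite[Theorem 6.18]{KK} for $n=5$. We adapt the first proof in \cite{GRW}. The cohomology groups which vanish there will here only die in a direct system.

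\subsection{Section spaces} \mbox{}

\begin{notation}
Since $M$ is contractible, it has a smooth structure \cite{KS} and a framing. Fix a smooth closed $n$-disk $D\subset M$. As $M$ has one end, it is exhausted by compact connected smooth $n$-submanifolds $W_j$ with connected complements, where $K\cup D\subset\Int W_1$ and $W_j\subset\Int W_{j+1}$. Put $O_j=\Int W_j-\Int D$. The groups $H_c^*(O_j)$ are finitely generated, and their direct limit $H_c^*(M-\Int D)$ is zero by Poincar\'e duality. Passing to a subsequence and using the universal coefficient theorem, we may assume:
\begin{itemize}
\item[(a)] $H_c^*(O_j;A)\to H_c^*(O_{j+1};A)$ is zero for every abelian group $A$,
\item[(b)] the inclusion $W_j\to W_{j+1}$ is null-homotopic.
\end{itemize}
The space $W_j/\partial W_j=M/(M-\Int W_j)$ is simply connected. Hence
\begin{itemize}
\item[(c)] the one-point compactification $O_j^+$ is simply connected.
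\end{itemize}
Fix an integer $m$. For $r\ge1$ and $j\le m$, let $Z_j^r$ be the space of those $r$-element subsets of $O_m$ which meet $O_j$. It is open in $Z_m^r$. Given a fibration over $Z_m^r$ with a base section, $\Sec_c(Z)$ denotes the space of sections over $Z$ which equal the base section outside a compact subset of $Z$.
\end{notation}

We call a direct system $(G_j)_{j<m}$ of pointed sets \emph{short} if the maps $G_j\to G_{j+\ell}$ are trivial for some $\ell$ depending only on $n$ and $r$. If $G_j'\to G_j\to G_j''$ is an exact sequence of systems whose outer terms are short, then the middle term is short.

\begin{lemma}\label{lem_short}
Suppose that the fibers are simply connected, or that $r=1$ and the fibration with its base section is fiber homotopy trivial over $O_{m-1}$. Then $\pi_k\Sec_c(Z_j^r)$ is short for every $k\ge0$.
\end{lemma}

\begin{proof}
First we show that $H_c^*(Z_j^r;\mathcal A)$ is short for every local system $\mathcal A$ on $Z_m^r$. These groups vanish above degree $nr$. By the Cartan--Leray spectral sequence it suffices to treat the ordered configurations. These form the space $Y_j-\Delta$, where
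\[
Y_j=\textstyle\bigcup_i\{x\in O_m^r\mid x_i\in O_j\},\qquad \Delta=\bigcup_{i<i'}\{x\in O_m^r\mid x_i=x_{i'}\}.
\]
The local system extends over $O_m^r$, since $n\ge3$. Use the exact sequence of the pair $(Y_j,Y_j\cap\Delta)$, the Mayer--Vietoris sequences for the closed sets $\{x_i=x_{i'}\}$, and then those for the open sets $\{x_i\in O_j\}$. They reduce the claim to the systems $H_c^*(O_j^a\times O_m^b;\mathcal A)$, where $a\ge1$, $a+b\le r$ and $\mathcal A$ is defined on $O_m^{a+b}$.

Put $B=O_j^{a-1}\times O_m^b$. The map from the $j$-th to the $j'$-th term of this system factors through $H_c^*(O_{j'}\times B;\mathcal A)$. By (b), $\mathcal A$ is constant on the fibers of $O_{j'}\times B\to B$ when $j'<m$. By (a), the passage from $j'$ to $j'+1<m$ therefore induces zero on the $E_2$-terms of the Leray spectral sequences with compact supports. These have $n+1$ rows, so $n+1$ such steps induce zero on the abutment. This proves the claim.

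If the fibers are simply connected, filter the fibration by its fiberwise connected covers. The $q$-th layer contributes to $\pi_k\Sec_c(Z_j^r)$ the group $H_c^{q-k}(Z_j^r;\pi_q(\text{fiber}))$. At most $nr+1$ of these groups are nonzero, and each is short, so the lemma follows. In the other case $\Sec_c(O_j)\simeq\Map_*(O_j^+,F)$ for a pointed space $F$, compatibly for $j<m$. By (c) we may replace $F$ by the universal cover of its base component, and the first case applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_compact}} \mbox{}

We recall what we use from embedding calculus. Let $W$ be a compact connected smooth $n$-manifold with nonempty boundary. For open $V\subset W$ containing $\partial W$, let $F(V)$ be the space of smooth embeddings $V\to W$ which equal the inclusion near $\partial W$. It is pointed by the inclusion. There is a tower $F\to\cdots\to T_rF\to T_{r-1}F\to\cdots\to T_0F\simeq*$, natural in $V$, with the following properties.
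\begin{itemize}
\item[(E1)] The homotopy fiber $L_rF(V)$ of $T_rF(V)\to T_{r-1}F(V)$ is naturally equivalent to a space of sections over the $r$-element subsets of $V$. The fibration and its base section are defined over all $r$-element subsets of $\Int W$. The sections are required to equal the base section near the diagonals and near the configurations which meet $\partial W$ \cite[\S\S9, 10]{We}. For $r\ge2$ the fibers are simply connected \cite[\S2]{GRW}.
\item[(E2)] If $V$ is built from a collar of $\partial W$ by handles of index $\le2$, then $F(V)\to T_rF(V)$ is $(r(n-4)-1)$-connected (\cite[Fact 5.1]{GW}, \cite{GK}).
\end{itemize}

Writing $h_t=(h_th_{t_0}^{-1})h_{t_0}$, we see that it suffices to treat, for every $k\ge0$, families $h$ over the cube $I^k$ which are supported in $K$ and equal the identity over $\partial I^k$. All deformations below are relative to $\partial I^k$. We take $m$ large in terms of $n$ and $k$ only, and put $W=W_m$.

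\smallskip
\emph{Step 1: making $h$ smooth outside $D$.}
By smoothing theory \cite[Essay V]{KS}, the space of smooth structures on $W_j$ which are standard near $\partial W_j$ is equivalent to $\Map_*(W_j/\partial W_j,{\rm Top}(n)/{\rm O}(n))$, naturally under codimension zero inclusions. Pulling back the standard structure by $h$ gives an element of $\pi_k$ of this space for $j=1$. By Lemma~\ref{lem_short} its restriction to $O_j^+$ is trivial for some $j=j(n)$. The cofibration $O_j^+\to W_j/\partial W_j\to D/\partial D$ shows that the element then comes from $D$.

So there is a smooth structure on $I^k\times[0,1]\times W_j$ for which the projection to $I^k\times[0,1]$ is a submersion, and which has the following properties. It is standard near $\partial W_j$ and over $\partial I^k\times[0,1]$. Over $I^k\times0$ it is pulled back by $h$. Over $I^k\times1$ it is standard outside $D$. Trivialize this proper submersion in the direction of $[0,1]$ and compose with $h$. This deforms $h$, with support in $W_j$, to a family whose restriction to $M-D$ is a smooth family of smooth embeddings.

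\smallskip
\emph{Step 2: making $h$ the identity on the handles of index $\le2$.}
Put $U=W-D$ and $U_j=W-W_j$. Let $P_j^r$ be the homotopy fiber of $T_rF(U)\to T_rF(U_j)$. By (E1), the map $L_rF(U)\to L_rF(U_j)$ is equivalent to the restriction $\Sec_c(Z_m^r)\to\Sec_c(Z_m^r-Z_j^r)$. Hence there are fiber sequences
\[
\Sec_c(Z_j^r)\longrightarrow P_j^r\longrightarrow P_j^{r-1},
\]
natural in $j$. Lemma~\ref{lem_short} applies to them, by (E1) for $r\ge2$ and by (b) for $r=1$. By induction on $r$, the system $\pi_kP_j^r$ is short.

Take $r=k+2$. The family $h|_U$ equals the inclusion on $U_j$, so its class in $\pi_kT_rF(U)$ comes from $\pi_kP_j^r$. The map $P_j^r\to T_rF(U)$ factors through $P_{m-1}^r$. Since $m$ is large, the class is trivial.

Choose a handle decomposition of $W-\Int D$ relative to $\partial W$, with the handles attached in order of index. Let $H$ be the union of the collar and the handles of index $\le2$, and let $V\subset U$ be an open regular neighborhood of $H$. The class of $h|_V$ in $\pi_kT_rF(V)$ is trivial. By (E2), $h|_V$ is null-homotopic in $F(V)$. By the isotopy extension theorem we can deform $h$, with support in $W$, to a family which is the identity on $H$.

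\smallskip
\emph{Step 3: engulfing.}
Now $h$ is supported in the closure of $W-H$. This is a handlebody with handles of index $\le n-3$, so it is a regular neighborhood of a polyhedron of dimension $\le n-3$. Since $M$ is contractible, Stallings' engulfing theorem \cite{St} places it in a closed topological $n$-ball $B\subset M$, which does not depend on $h$. Alexander's trick contracts $h$ in $B$. Thus we can take $K'=W\cup B$. \qed

\begin{corollary}\label{cor_compact}
Suppose in addition that $M$ satisfies {\rm(L)}. Then $K'$ can be chosen so that every equi-uniform collection of families over $\IS^k$ supported in $K$ has equi-uniform contractions supported in $K'$.
\end{corollary}

\begin{proof}
Enlarge $K'$ to contain $C_1(K)$. The collection is totally bounded, by the Arzel\`a--Ascoli theorem. So it has finitely many members $g^j$ such that every member is of the form $g^ju$ with $\|u\|<\delta(1)$. Choose contractions $G^j$ of the $g^j$ supported in $K'$, and contract $g^ju$ by $G^j_{t,s}\Phi_{1-s}(u_t)$. Here $\Phi$ is given by Lemma~\ref{lem_local} with $X=M$ and $\e=1$.
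\end{proof}

\section{Deformation theorem for bounded homeomorphisms}

In this section we prove Theorem~\ref{thm_deformation}.

\begin{notation}
Let $M$ and $N$ be as in Theorem~\ref{thm_main}, let $\Gamma=\pi_1(N)$, and let $d$ be a $\Gamma$-invariant metric satisfying (L). The asymptotic dimension $\nu$ of $M$ equals that of $\Gamma$. From now on $\Phi$ and $\delta$ are those of Lemma~\ref{lem_local} for $\e=1$.

There is a $\Gamma$-equivariant map $\sigma:M\times M\times[0,1]\to M$ with
\[
\sigma(x,y,0)=x,\qquad\sigma(x,y,1)=y,\qquad\sigma(x,x,s)=x.
\]
Indeed, such a map is a section, prescribed on a closed set, of a bundle over $(M\times M\times[0,1])/\Gamma$ whose fiber is the absolute retract $M$. By cocompactness, for each $c$ there is $c^*\ge c$ such that $d(x,y)\le c$ implies $d(x,\sigma(x,y,s))\le c^*$. In particular $B(x,c)$ contracts in $B(x,c^*)$.
\end{notation}

\subsection{Relative bounded rigidity} \mbox{}

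Let $A\subset M$ be closed and nonempty. Put $\lambda(x)=1+d(x,A)$, and let $d'(x,y)$ be the infimum of $\int_\gamma\lambda\,ds$ over the rectifiable paths $\gamma$ from $x$ to $y$. We denote $d'$-balls by $B'(x,s)$. Since $\lambda$ is $1$-Lipschitz, we have
\begin{align}
&d(x,y)\le d'(x,y)\le(\lambda(x)+d(x,y))\,d(x,y),\label{eq_near}\\
&d(x,y)\le s/(\lambda(x)-s)\qquad\text{if }d'(x,y)\le s<\lambda(x).\label{eq_far}
\end{align}
By \eqref{eq_near}, $d'$ is a proper geodesic metric which induces the given topology. By \eqref{eq_far}, a displacement which is bounded for $d'$ is small for $d$ far from $A$.

\begin{lemma}\label{lem_blowup}
$(M,d')$ is uniformly contractible, and has bounded geometry and finite asymptotic dimension.
\end{lemma}

\begin{proof}
If $y,z\in B(x,r_0)$, then $(\lambda(x)-3)d(y,z)\le d'(y,z)\le(\lambda(x)+2)d(y,z)$. Together with \eqref{eq_far} this gives the following. For each $s\ge1$ there is $a$ such that, for $x\notin C_a(A)$, the map $\lambda(x)\theta_x$ is defined and $2\kappa$-bi-Lipschitz on $(B'(x,4\kappa^2s),d')$.

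For such $x$, the image of this chart contains $2\kappa s\IB$, which contains the image of $B'(x,s)$. Hence $B'(x,s)$ contracts in $B'(x,4\kappa^2s)$, and it is covered by a bounded number of $d'$-balls of radius $1$. For $x\in C_a(A)$, the ball $B'(x,s)\subset B(x,s)$ contracts in $B(x,s^*)$, whose $d'$-diameter is bounded by \eqref{eq_near}. By cocompactness $B(x,s)$ is covered by a bounded number of $d$-balls of radius $1/(2+a+s)$ centered in it, and these have $d'$-radius $\le1$. This proves the first two assertions.

Cover $C_a(A)$ by subsets of uniformly bounded $d$-diameter such that each $d$-ball of radius $s$ meets at most $\nu+1$ of them. By \eqref{eq_near} this cover has the same properties for $d'$. Cover $M-C_a(A)$ by the balls $B'(x,s)$, where $x$ runs over a maximal $s$-discrete subset of $(M-C_a(A),d')$. If several of these balls meet one $d'$-ball of radius $s$, then their centers are within $4s$ of each other. A volume count in one of the charts above bounds their number in terms of $n$ and $\kappa$. The total bound does not depend on $s$, which proves the last assertion.
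\end{proof}

\begin{lemma}\label{lem_relative}
Suppose $A\subset M$ is closed and $f:M\to M$ is a bounded map which is a homeomorphism over $M-A$. Then there are $R>0$ and a homeomorphism $g$ of $M$ such that $\|g\|\le R$ and $g=f$ outside $C_R(A)$.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. Take $\beta:M\to[0,1]$ with $\beta=0$ on $C_1(A)$ and $\beta=1$ outside $C_2(A)$. Put $f'(y)=\sigma(y,f^{-1}(y),\beta(y))$ for $y\notin A$, and $f'(y)=y$ for $y\in A$. The maps $ff'$ and $f'f$ are bounded, and they equal the identity outside $C_{2+\|f\|}(A)$. The homotopies to the identity given by $\sigma$ are stationary outside this set, and their tracks have uniformly bounded $d$-diameter. By \eqref{eq_near}, $f$ is a bounded homotopy equivalence over $(M,d')$.

By Lemma~\ref{lem_blowup} and Theorem~\ref{thm_GTY} there are a homeomorphism $g_0$ of $M$ and $s>0$ with $d'(f(x),g_0(x))\le s$ for all $x$. Consider the embedding $e=g_0f^{-1}:M-A\to M$. By \eqref{eq_far} there is $a>2$ such that $\|e|_{C_1(X)}\|<\delta$ for $X=M-C_a(A)$. Here we use that $\delta$ does not depend on $X$. Put $g=\Phi_1(e|_{C_1(X)})^{-1}g_0$. Then $\|g\|\le1+s+\|f\|$, and $g=f$ on $f^{-1}(X)\supset M-C_{a+\|f\|}(A)$.
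\end{proof}

\begin{lemma}\label{lem_quant}
For each $c>0$ there is one $R$ for which the conclusion of Lemma~\ref{lem_relative} holds whenever $\|f\|\le c$ and the sets $A$ and $\supp f$ are compact.
\end{lemma}

\begin{proof}
Otherwise, for each $j\ge1$ there is a pair $(f_j,A_j)$ for which $R=j$ fails. Put $K_j=A_j\cup\supp f_j$. After conjugation by elements of $\Gamma$ we may assume that $d(K_i,K_j)>i+j+2c+2$ for $i\ne j$. Let $f=f_j$ on $K_j$, and $f=\id$ elsewhere. On each ball of radius $c+1$ the map $f$ agrees with a single $f_j$ or with the identity. So $f$ is a homeomorphism over the complement of the closed set $A=\bigcup_jA_j$.

Take $g$ and $R$ from Lemma~\ref{lem_relative}. Then $g$ is supported in $\bigcup_iC_R(K_i)$. For $j>3R$ the set $C_R(K_j)$ is at distance $>R$ from the other sets $C_R(K_i)$, so it is invariant under $g^{\pm1}$. Restrict $g$ to it and extend by the identity. The result satisfies the conclusion for $(f_j,A_j)$ with the constant $R<j$, a contradiction.
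\end{proof}

\subsection{Cutting off families} \mbox{}

Let $({\rm D}_k)$ denote the assertion of Theorem~\ref{thm_deformation} for a given $k$ and all $c$. Throughout this subsection we fix $k\ge0$ and \emph{assume $({\rm D}_j)$ for $0\le j<k$}. For $k=0$ nothing is assumed.

\begin{defn}
Suppose $h$ is a family over $T$ and $X\subset M$ is compact. Put
\[
A_R=C_R(\Fr X)\cap C_R(\supp h).
\]
An $R$-cut of $h$ along $X$ over $T'\subset T$ is a family $g$ over $T'$ such that
\[
\|g\|\le R,\qquad g_t=h_t\text{ on }X-A_R,\qquad g_t=\id\text{ on }(M-X)-A_R.
\]
\end{defn}

An $R$-cut is also an $R'$-cut for $R'\ge R$. Note that $C_{R'}(A_R)\subset A_{R+R'}$.

\begin{lemma}\label{lem_cut}
For each $c$ there is $R$ such that every family $h$ over $\IS^k$ with $\|h\|\le c$ has an $R$-cut over $\IS^k$ along every compact set $X$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $c$ and $k$. Put $S=\supp h$.

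(i) \emph{A cut over a point $t_0$.}
Take $\beta:M\to[0,1]$ with $\beta=1$ on $X$ and $\beta=0$ outside $C_1(X)$. Put $f(x)=\sigma(x,h_{t_0}(x),\beta(x))$. Then $\|f\|\le c^*$, $f=h_{t_0}$ on $X$, and $f=\id$ outside $C_1(X)\cap S$.

If $y\notin A_{c^*+2}$, then the connected set $B(y,c^*+1)$ misses $S$ or misses $C_1(\Fr X)$. In either case $f$ agrees on the whole of this ball with one of the homeomorphisms $h_{t_0}$ and $\id$. The ball contains the preimages of $B(y,1)$ under $f$ and under that homeomorphism, so $f$ is a homeomorphism over $B(y,1)$. Thus $f$ is a homeomorphism over $M-A_{c^*+2}$. Lemma~\ref{lem_quant} now gives an $R_0$-cut $g$ over $t_0$, for some constant $R_0$.

(ii) \emph{A cut over a neighborhood of $t_0$.}
For $t$ near $t_0$ the embedding $e_t=h_{t_0}^{-1}h_t|_{C_1(X)}$ satisfies $\|e_t\|<\delta$. Its support lies in $S$. We claim that $g_t=g\,\Phi_1(e_t)$ is an $(R_0+1)$-cut. Let $x\notin A_{R_0+1}$. If $d(x,S)>R_0+1$, then $\Phi_1(e_t)$, $g$ and $h_t$ all fix $x$. Otherwise $d(x,\Fr X)>R_0+1$. In this case, if $x\notin X$, then $\Phi_1(e_t)$ and $g$ fix $x$. If $x\in X$, then $e_t(x)\in X-A_{R_0}$, and so $g_t(x)=h_{t_0}e_t(x)=h_t(x)$. This proves the claim.

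(iii) \emph{A cut over $\IS^k$.}
By (ii) there is a triangulation of $\IS^k$ such that each closed simplex $\tau$ carries an $(R_0+1)$-cut $g^\tau$. In particular we have a cut over the vertices. Suppose $g$ is an $R$-cut over the $(j-1)$-skeleton, where $1\le j\le k$ and $R\ge R_0+1$. For a $j$-simplex $\tau$, the family $(g^\tau)^{-1}g$ over $\partial\tau$ has norm $\le2R$ and support in $A_R$. By $({\rm D}_{j-1})$ it extends to a family $u^\tau$ over $\tau$ with $\|u^\tau\|\le R'$ and $\supp u^\tau\subset A_{R+R'}$, where $R'$ depends only on $j$ and $R$. The families $g^\tau u^\tau$ extend $g$ to an $(R+R')$-cut over the $j$-skeleton. The constant is increased only $k$ times, however fine the triangulation is.
\end{proof}

\begin{lemma}\label{lem_pieces}
For each $c$ there is $R(c)>0$ with the following property. Suppose $h$ is a family over $\IS^k$ with $\|h\|\le c$, and $\{X_i\}_{i\in I}$ is a collection of nonempty compact sets of uniformly bounded diameter. Then there are families $g^i$ over $\IS^k$ such that
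\begin{itemize}
\item[(1)] $\|g^i\|\le R(c)$, \ $g^i=h$ on $X_i$, \ and \ $\supp g^i\subset C_{R(c)}(X_i)\cap C_{R(c)}(\supp h)$,
\item[(2)] if $h$ is uniform, then $\{g^i\}_{i\in I}$ is equi-uniform.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_1$ be the constant of Lemma~\ref{lem_cut}. An $R_1$-cut along $C_{R_1+1}(X_i)$ satisfies (1) with the constant $R=2R_1+1$. We show that (2) can be achieved with $R(c)=R+3$.

Suppose $h$ is uniform. Choose a compact set $K$ and $\gamma_i\in\Gamma$ with $Y_i:=\gamma_i^{-1}X_i\subset K$. Put
\[
h^i=\gamma_i^{-1}h\gamma_i,\qquad L=C_{2R+3}(K),\qquad S_i=L\cap\supp h^i.
\]
The $h^i$ are equi-uniform and have norm $\le c$. By the Arzel\`a--Ascoli theorem and the compactness of the hyperspace of $L$, there is a finite set $J\subset I$ such that for each $i\in I$ some $j\in J$ satisfies:
\begin{itemize}
\item[(a)] $Y_i\subset C_1(Y_j)$, \ $Y_j\subset C_1(Y_i)$ \ and \ $S_j\subset C_1(S_i)$,
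\item[(b)] the family $e^i=(h^j)^{-1}h^i|_{C_1(Y_i)}$ has norm $<\delta$.
\end{itemize}
For each $j\in J$ choose a family $v^j$ which satisfies (1) for $h^j$ and $C_2(Y_j)$, with the constant $R$. Put $w^i=v^j\Phi_1(e^i)$. These families are equi-uniform, by Lemma~\ref{lem_local}\,(3) and the finiteness of $J$. Their norms are at most $R+1$.

Since $e^i_t(Y_i)\subset C_2(Y_j)$, we have $w^i=h^je^i=h^i$ on $Y_i$. By the choice of $L$ and by (a),
\[
\supp v^j\subset C_{R+2}(Y_j)\cap C_R(S_j)\subset C_{R+3}(Y_i)\cap C_{R+1}(S_i).
\]
Also $\supp e^i\subset S_i\cup S_j\subset C_1(S_i)$, so that $\supp\Phi_1(e^i)\subset C_1(Y_i)\cap C_2(S_i)$. Hence the families $g^i=\gamma_iw^i\gamma_i^{-1}$ satisfy (1) and (2).
\end{proof}

The point of Lemma~\ref{lem_pieces} is that $R(c)$ does not depend on the diameters of the $X_i$. We may therefore choose a cover of $M$ after all the constants are known.

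\subsection{The inductive step} \mbox{}

\begin{proof}[\bf Proof of Theorem~\ref{thm_deformation}]
We assume $({\rm D}_j)$ for $j<k$ and prove $({\rm D}_k)$. With the function $R(\cdot)$ of Lemma~\ref{lem_pieces}, define
\[
c_0=c,\quad R_i=R(c_i),\quad c_{i+1}=c_i+R_i\quad(0\le i\le\nu),\qquad a=R_0+\dots+R_\nu.
\]
Cover $M$ by $5a$-discrete collections $\U_0,\dots,\U_\nu$ of nonempty compact sets of uniformly bounded diameter.

Starting from $h^0=h$ we construct families $h^i$ with $\|h^i\|\le c_i$. Apply Lemma~\ref{lem_pieces} to $h^i$ and the sets $C_a(U)$, $U\in\U_i$. We obtain families $g^{i,U}$ supported in the $a$-discrete sets $C_{2a}(U)$. Their product $g^i$ over all $U\in\U_i$ is a family of norm $\le R_i$. Put $h^{i+1}=(g^i)^{-1}h^i$. Then
\[
h^{i+1}=\id\text{ on }C_a(U)\ \ (U\in\U_i),\qquad \supp g^i\cup\supp h^{i+1}\subset C_{R_i}(\supp h^i).
\]
The later steps enlarge the support by less than $a$ in total. Hence $\supp h^{\nu+1}$ misses every member of every $\U_i$, and so it is empty. Therefore
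\[
h=g^0g^1\cdots g^\nu,\qquad\supp g^i\subset C_a(\supp h).
\]
If $h$ is uniform, then by induction the $g^{i,U}$ are equi-uniform and the $g^i$, $h^i$ are uniform.

Choose a compact set $K$ and $\gamma_U\in\Gamma$ with $C_{2a}(U)\subset\gamma_UK$ for all $U$. Let $K'$ be as in Proposition~\ref{prop_compact} and Corollary~\ref{cor_compact}. Each $g^{i,U}$ has a contraction supported in $\gamma_UK'$, and these contractions can be taken equi-uniform if $h$ is uniform. When $g^{i,U}$ is the identity family we use the constant contraction.

The sets $\gamma_UK'$ may overlap. But $\U_i$ is $5a$-discrete and $\Gamma$ acts cocompactly, so each of them is within distance $1$ of a bounded number of the others. Thus $\U_i$ splits into $q$ subcollections, in each of which the sets $\gamma_UK'$ are $1$-discrete. The contractions belonging to one subcollection combine to a single family of norm $\le\diam K'$, which is uniform if $h$ is. For fixed $i$ the $g^{i,U}$ commute, so the product of these $q$ families is a contraction of $g^i$. Multiplying over $i=0,\dots,\nu$ we obtain a contraction $H$ of $h$ with
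\[
\|H\|\le(\nu+1)\,q\diam K',\qquad\supp H\subset C_{a+\diam K'}(\supp h).
\]
It is uniform if $h$ is. The cover, $K'$ and $q$ were chosen independently of $h$, so $({\rm D}_k)$ holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
A map $\IS^k\to\HH^u(M)_b$ is a uniform family, and it has finite norm by compactness. It is null-homotopic by Theorem~\ref{thm_deformation}. A simplicial map $\partial\Delta^{k+1}\to{\rm TOP}^b(M)$ is a family of finite norm, and it extends over $\Delta^{k+1}$ by the same theorem.
\end{proof}

\section{Groups of uniform homeomorphisms of homogeneous spaces}

This section depends only on Lemma~\ref{lem_local}, so there is no restriction on the dimension.

\subsection{Contractibility} \mbox{}

In general the group $G=Q\rtimes\IR^l$ has no contracting similarity. Over a bounded part of $\IR^l$, however, the automorphism $\alpha$ can take its place.

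\begin{proof}[\bf Proof of Theorem~\ref{thm_homogeneous}]
Put $\G_c=\{h\in\HH^u(G)\mid\|h\|\le c\}$. We first show that $\G_c$ contracts to $\id$ in some $\G_{c'}$, by a homotopy which fixes $\id$.

Give $P=Q\times\IR^l$ a left invariant product metric, and let $\delta(\cdot)$ and $\Phi$ be as in Lemma~\ref{lem_local} for $P$. The projection $p:G\to\IR^l$ is $\lambda$-Lipschitz for some $\lambda$. Let $\Lambda_1,\dots,\Lambda_q$ be the cosets of $5\IZ^l$ in $\IZ^l$. Choose positive numbers $\e_q,\dots,\e_1$, in this order, and then $L>0$, so that
\[
\textstyle\sum_i\e_i<1/2,\qquad\lambda c/L+\e_1+\dots+\e_{i-1}<\delta(\e_i)/2\quad(1\le i\le q).
\]
The deformation has $q$ stages. Suppose that before stage $i$ the deformed homeomorphisms $h$ have norm at most some $c_i$, and that they change the value of $p/L$ by at most $\lambda c/L+\e_1+\dots+\e_{i-1}$. For an integer $j$ define
\[
\Theta:Q\times(\Lambda_i+[-2,2]^l)\to G,\qquad\Theta(x,w+b)=(Lw)\cdot\alpha^{-j}(x)\cdot(Lb),
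\]
where $w\in\Lambda_i$ and $b\in[-2,2]^l$. This is a diffeomorphism onto $p^{-1}(L(\Lambda_i+[-2,2]^l))$. By left invariance and the compactness of the cube, its derivative and that of its inverse are bounded. The cubes are $1$-discrete, so $\Theta$ is a uniform embedding.

Put $X=Q\times(\Lambda_i+[-1,1]^l)$. The embedding $e=\Theta^{-1}h\Theta$ is defined on $C_{\e_i}(X)$. If $e(x,w+b)=(x',w+b')$, then $|b-b'|<\delta(\e_i)/2$, and $(Lb)^{-1}\alpha^{-j}(x^{-1}x')(Lb')$ lies within $c_i$ of the unit of $G$. So $x^{-1}x'\in\alpha^j(K)$ for a compact set $K\subset Q$ which depends only on $L$ and $c_i$. We can therefore fix $j$, independently of $h$, so that $\|e\|<\delta(\e_i)$. Stage $i$ is the homotopy
\[
(h,s)\longmapsto(\Theta\,\Phi_s(e)\,\Theta^{-1})^{-1}h,
\]
where the first factor is extended by the identity. It increases $\|h\|$ by a bounded amount, and it increases the change in $p/L$ by at most $\e_i$. So the induction continues.

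After stage $i$ we have $h=\id$ on $(p/L)^{-1}(\Lambda_i+[-1,1]^l)$. The later stages enlarge $(p/L)(\supp h)$ by less than $1/2$. The cubes $w+[-1/2,1/2]^l$, $w\in\IZ^l$, cover $\IR^l$, so the last stage ends at the identity.

We combine these contractions as in \cite[Lemma 4.5]{Ya1}. Choose $a_1=1$, $a_{j+1}>a_j+1$, and contractions $\chi^j$ of $\G_{a_j+1}$ in $\G_{a_{j+1}}$ which fix $\id$. Take $\beta_j:[0,\infty)\to[0,1]$ equal to $1$ on $[0,a_j]$ and to $0$ on $[a_j+1,\infty)$. Put $\eta^j_t(h)=\chi^j_{t\beta_j(\|h\|)}(h)$ on $\G_{a_j+1}$, and $\eta^j_t(h)=h$ elsewhere. Perform $\eta^1,\eta^2,\dots$ in succession. The first $j-1$ of them preserve $\G_{a_j}$, the $j$-th takes it to $\id$, and the others fix $\id$. So the concatenation extends continuously to time $\infty$ and contracts $\HH^u(G)_b$.

By the Iwasawa decomposition, a symmetric space of noncompact type is isometric to a group $Q\rtimes\IR^l$ with $Q$ nilpotent. Conjugation by a suitable element of $\IR^l$ contracts $Q$.
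\end{proof}

\subsection{Topological type} \mbox{}

We use the following standard facts (see \cite[Chapter 6]{Sa1} and \cite{Sa2}).
\begin{itemize}
\item[(A1)] (Hanner) A metrizable space $Y$ is an ANR if it is locally an ANR. It is also an ANR if, for each open cover $\U$, the identity of $Y$ is $\U$-homotopic to a map which factors through an ANR.
\item[(A2)] The space of maps from a compact Hausdorff space to an ANR is an ANR.
\item[(A3)] (Toru\'nczyk, Henderson) $\ell_\infty$ is homeomorphic to the Hilbert space of weight $2^{\aleph_0}$. Its product with a completely metrizable ANR of weight $\le2^{\aleph_0}$ is an $\ell_\infty$-manifold. A contractible $\ell_\infty$-manifold is homeomorphic to $\ell_\infty$.
\end{itemize}

\begin{proposition}\label{prop_ANR}
Suppose $M$ is a noncompact $n$-manifold satisfying {\rm(L)}. Then $\G=\HH^u(M)_b$ is an $\ell_\infty$-manifold if and only if $\HH_\partial(\IB^n)$ is an ANR.
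\end{proposition}

\begin{proof}
Suppose $\HH_\partial(\IB^n)$ is an ANR. We use the notation of the Complement to Lemma~\ref{lem_local}. Let $I_p$ be the set of indices of color $p$, and let $\G^p\subset\G$ be the subgroup supported in $\bigcup_{i\in I_p}U_i$. By the Arzel\`a--Ascoli theorem, the charts $\psi_i$ identify $\G^p$ with the space of functions $I_p\to\HH_\partial(4\kappa\IB)$ having relatively compact image. This is the space of maps from the Stone--\v Cech compactification of $I_p$, so it is an ANR by (A2). The multiplication $\G^m\times\dots\times\G^1\to\G$ has a section over an open neighborhood of $\id$. That neighborhood is therefore homeomorphic to a retract of an open subset of an ANR. By (A1), $\G$ is an ANR.

Choose $p$ with $I_p$ infinite. Let $O\approx\ell_\infty$ be the open ball of radius $1/2$ in $\ell_\infty(I_p,\IR^n)$. For $v\in O$ let $s(v)\in\G^p$ be given in the $i$-th chart by $y\mapsto y+\max\{0,1-|y|\}\,v_i$. Let $\G_*$ be the subgroup of $\G$ which fixes all $x_i$, $i\in I_p$. The map $(v,g)\mapsto s(v)g$ is a homeomorphism of $O\times\G_*$ onto an open neighborhood of $\id$, since $v$ is recovered from $h=s(v)g$ by $v_i=\psi_ih(x_i)$. In particular $\G_*$ is an ANR. It has cardinality at most $2^{\aleph_0}$, and it is complete for the metric $d(f,g)+d(f^{-1},g^{-1})$. By (A3) and homogeneity, $\G$ is an $\ell_\infty$-manifold.

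Conversely, suppose $\G$ is an $\ell_\infty$-manifold, and hence an ANR. Identify a closed coordinate ball in $M$ with $\IB$. Apply Lemma~\ref{lem_local} to $X=\frac12\IB$, with $\e$ so small that $C_\e(\frac14\IB)\subset\frac12\IB$ and $C_\e(\frac12\IB)\subset\IB$. We obtain a map $\Phi_1$ from the ANR $\mathcal V=\{h\in\G\mid\|h\|<\delta\}$ to $\HH_\partial(\IB)$. Choose $\eta\le1/4$ with $\diam(\eta\IB)<\delta$, and put $\mathcal Y=\HH_\partial(\eta\IB)\subset\mathcal V$. By Lemma~\ref{lem_local}\,(1) and (2), $\Phi_1(h)=h$ for $h\in\mathcal Y$.

Let $\rho_t:\IB\to\eta\IB$ $(0<t\le1)$ be a continuous family of radial homeomorphisms with $\rho_t(y)=y/(1+t)$ on $\eta\IB$. Define
\[
\xi:\mathcal V\times(0,1]\to\mathcal Y,\qquad\xi(h,t)=\rho_t\Phi_1(h)\rho_t^{-1}.
\]
For $h\in\mathcal Y$, $\xi(h,t)$ is the conjugate of $h$ by a dilation. So $\xi$ extends continuously to $\mathcal Y\times[0,1]$ by $\xi(h,0)=h$. Given an open cover $\U$ of $\mathcal Y$, a partition of unity yields $\tau:\mathcal Y\to(0,1]$ such that each path $\xi(\{h\}\times[0,\tau(h)])$ lies in a member of $\U$. Then $\id_{\mathcal Y}$ is $\U$-homotopic to $h\mapsto\xi(h,\tau(h))$, which factors through the ANR $\mathcal V\times(0,1]$. By (A1), $\mathcal Y\approx\HH_\partial(\IB^n)$ is an ANR.
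\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_type}]
The group $G$ is noncompact and satisfies (L), and $\HH^u(G)_b$ is contractible by Theorem~\ref{thm_homogeneous}. By (A3) it is homeomorphic to $\ell_\infty$ exactly when it is an $\ell_\infty$-manifold. Now apply Proposition~\ref{prop_ANR}, and for $n=2$ apply \cite{Ma}.
\end{proof}

\end{document}
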